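\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\title{\bf Classification of Yangian symmetric correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalue relation for a $g\ell_n$ monodromy matrix of Jordan--Schwinger type is studied in the class of holomorphic functions. If no two spectral parameters differ by an integer, we find all its solutions, for every $n\ge2$, every number $N$ of points and every signature. They have a basis of convergent series labelled by systems of monotone paths, which are counted in closed form. For $N\le 2n+2$ there are exactly $2^{|I||J|}$ independent $g\ell_n$ invariant solutions, where $|I|$ and $|J|$ are the numbers of plus and minus sites. For $n>\min(|I|,|J|)$ and correlators depending on the inner products, the dimension of the solution space is found at all spectral parameters and all weights.
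\end{abstract}

\section{Classification problem and motivations}

Let $\x_1,\dots,\x_N$ be points of $\C^n$, $n\ge2$, with coordinates $x_{a,k}$, and let $p_{a,k}=\partial/\partial x_{a,k}$. A signature divides the sites $1,\dots,N$ into a set $I$ of plus sites and a set $J$ of minus sites. Following Chicherin and Kirschner \cite{CK}, put
\begin{equation}
\LL_k(u)=u+e^k,\qquad e^i_{ab}=p_{a,i}\,x_{b,i}\quad(i\in I),\qquad e^j_{ab}=-x_{a,j}\,p_{b,j}\quad(j\in J).
\end{equation}
For spectral parameters $u=(u_1,\dots,u_N)$, the monodromy matrix
\[
\T(v)=\LL_1(v+u_1)\cdots\LL_N(v+u_N)=\sum_r \T^{(r)}v^{N-r}
\]
satisfies the Yangian relations
\begin{equation}\label{RTT}
(w-v)\,[\T_{ab}(w),\T_{cd}(v)]=\T_{cb}(v)\T_{ad}(w)-\T_{cb}(w)\T_{ad}(v).
\end{equation}

A {\sl symmetric correlator} of weights $s=(s_1,\dots,s_N)$ is a holomorphic germ $\Phi$ at a generic point such that
\begin{equation}\label{eigen}
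(\x_k\cdot\mathbf p_k)\,\Phi=s_k\Phi,\qquad \T_{ab}(v)\,\Phi=\delta_{ab}E(v)\,\Phi\quad\text{for all }v.
\end{equation}
We shall see that $u$ and $s$ determine $E$, so these germs form a vector space $\Y(u,s)$. They are $g\ell_n$ invariant precisely when $\sum_Is_i=\sum_Js_j$, a condition we do not impose in advance. In \cite{CK} the eigenvalue relation is required at $v=0$ only. Lemma 2 shows that this is equivalent to (\ref{eigen}) whenever the matrices $\LL_k(u_k)$ are invertible.

It is convenient to encode the weights by
\[
\bar u_i=u_i+s_i+n\quad(i\in I),\qquad \bar u_j=u_j-s_j\quad(j\in J).
\]
The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise. We call $u$ {\sl non-resonant} if $u_k-u_l\notin\Z$ for $k\neq l$. We say that $u$ {\sl contains a string} if some $n$ numbers $t,t+1,\dots,t+n-1$ all occur among the $u_k$.

A {\sl path system} $\Gamma$ consists of a subset $K$ of the sites and permutations $\pi_0=\mathrm{id},\pi_1,\dots,\pi_n$ of the sites. We regard $\pi_a(m)$ as the position of the path $m$ after $a$ steps. Every step must obey two rules:
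\begin{itemize}
\item a path $m\in K$ moves to the right, or rests at a minus site;
\item a path $m\notin K$ moves to the left, or rests at a plus site.
\end{itemize}
The {\sl type} of $\Gamma$ is $(K,\pi_n)$. To any pair $(K,\pi)$ of a subset and a permutation we attach the weights and the eigenvalue
\begin{equation}\label{type}
\bar u_{\pi(m)}=u_m+n\,[m\notin K],\qquad E(v)=\prod_m\bigl(v+u_m+[m\notin K]\bigr).
\end{equation}
For these weights $g\ell_n$ invariance means $|K|=|J|$.

An {\sl array} is a table of numbers $y_{a,k}$, $0\le a\le n$, with $y_{0,k}=u_k$. It defines the monomial
\[
x^{[y]}=\prod_{a=1}^n\ \prod_{i\in I}x_{a,i}^{\,y_{a,i}-y_{a-1,i}-1}\ \prod_{j\in J}x_{a,j}^{\,y_{a-1,j}-y_{a,j}} .
\]
The array $y(\Gamma)$ of a path system has the entries $y_{a,\pi_a(m)}=u_m+a\,[m\notin K]$. Finally, let $t_{a,i}=x_{a,i}$ for $i\in I$, let $t_{a,j}=1/x_{a,j}$ for $j\in J$, and put
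\[
q_{a,k}=\frac{t_{a+1,k}\,t_{a,k+1}}{t_{a,k}\,t_{a+1,k+1}},\qquad 1\le a<n,\quad 1\le k<N .
\]

\head{Theorem 1}{\sl Let $n\geq2$, $N$ and the signature be arbitrary.
\begin{enumerate}
\item[(a)] Let $u$ be non-resonant. For each path system $\Gamma$ there is a symmetric correlator
\[
\Psi_\Gamma=x^{[y(\Gamma)]}\bigl(1+O(q)\bigr),
\]
where the bracket is a power series in the $q_{a,k}$ converging near $q=0$. Its weights and eigenvalue are given by (\ref{type}). The $\Psi_\Gamma$ form a basis of $\bigoplus_s\Y(u,s)$.
\item[(b)] If $u$ contains no string and $\Y(u,s)\ne0$, then (\ref{type}) holds for some $(K,\pi)$.
\item[(c)] For all $u$ and $s$ one has $\dim\Y(u,s)\le(N!)^{n-1}$. If (\ref{type}) holds, then $\dim \Y(u,s)$ is at least the number of path systems of type $(K,\pi)$.
\end{enumerate}}

\head{Theorem 2}{\sl The number of path systems with $|K|=r$ is the value at $z_k=[k\in J]$ of the polynomial
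\begin{equation}\label{Z}
Z_r(z)=\sum_{|K|=r}\ \prod_{k\in K,\ l\notin K}\frac{z_k-z_l+1}{z_k-z_l}\ \prod_{k\in K}z_k^{\,n}\ \prod_{l\notin K}(1-z_l)^n .
\end{equation}
For $r=|J|$ and $N\le2n+2$ this number is $2^{|I||J|}$.}

\medskip
The correlators built in \cite{CK} are functions of the inner products $X_{ij}=(\x_i\cdot\x_j)$, $i\in I$, $j\in J$. Denote by $\Y_X(u,s)\subset\Y(u,s)$ the subspace of such functions. For $n\ge\max(|I|,|J|)$ it contains every $g\ell_n$ invariant element of $\Y(u,s)$.

Write $k\in(i,j)$ if $k$ is met strictly between $i$ and $j$ on going cyclically to the right from $i$. In variables $\theta_{ij}$, $i\in I$, $j\in J$, define
\begin{equation}\label{g}
g_{ij}=\theta_{ij}\Bigl(\theta_{ij}+\sum_{j'\in(i,j)}\theta_{ij'}+\sum_{i'\in(i,j)}\theta_{i'j}+u_i-u_j+n\,[j<i]\Bigr).
\end{equation}
A bipartite graph $\mathcal G\subset I\times J$ selects a common zero $\lambda^{\mathcal G}$ of these polynomials. The second factor of $g_{ij}$ is set to zero if $(i,j)$ is an edge, and the first factor otherwise. The resulting linear equations are solved in the order of increasing length of the interval $(i,j)$.

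\head{Theorem 3}{\sl Let $n>\min(|I|,|J|)$. For all $u,s\in\C^N$,
\begin{equation}\label{dim}
\dim\Y_X(u,s)=\dim\ \C[\theta]\Big/\Bigl(g_{ij},\ \ \sum_j\theta_{ij}-s_i,\ \ \sum_i\theta_{ij}-s_j\Bigr).
\end{equation}
In particular, $\Y_X(u,s)\neq0$ if and only if some $\lambda^{\mathcal G}$ has row sums $s_i$ and column sums $s_j$. If $u_k-u_l\notin n\Z$ for $k\ne l$, the dimension is the number of such graphs $\mathcal G$.}

\medskip
Neither the condition on strings in Theorem 1(b) nor the inequality in Theorem 3 can be dropped; see Subsection \ref{sec:det}. For resonant $u$ outside the range of Theorem 3 we do not find the exact dimension, and prove only parts (b) and (c) of Theorem 1.

In \cite{CK} solutions were obtained for two, three and four points and for signatures with a single plus or a single minus, together with operations that produce new solutions from old ones. Construction by $\mathrm R$ operators was developed in \cite{CDK,KLS,BLR}. It attaches an invariant to each permutation, and \cite{BLR} lists the resulting invariants up to six points. The case $n=2$ was treated further in \cite{FK}.

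For finite-dimensional representations, Frassek, Kanning, Ko and Staudacher derived functional relations for the eigenvalue from the Bethe ansatz. Under restrictions on the monodromy their solutions correspond to permutations \cite{FKKS,Kan}. Theorem 1(b) is the counterpart of that result. Uniqueness of the Grassmannian integrand, within the Grassmannian ansatz, was shown in \cite{DF,KS}. For tensor products of two-dimensional modules of quantum affine $s\ell_2$, Grigorev and Mukhin study the number of invariants in terms of arc configurations \cite{GM}. For the conformal Yangian, differential equations in cross ratios were analysed for particular Feynman graphs in \cite{LMM} and written for any number of points in \cite{LM}. Equation (\ref{G}) below has the same shape. We know of no earlier work giving a basis of the holomorphic solutions of (\ref{eigen}), or their number, for general $N$ and signature.

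Our tools come from several places. The use of quantum minors as shift operators follows Nazarov and Tarasov \cite{NT}; see also \cite{GKLO}. The passage from a differential system to its leading exponents is the method of \cite{SST}. Theorem 3 relies on Rasmussen's theorem about the Hochschild homology of Bott--Samelson bimodules \cite{Ras,WW}. Wiring diagrams like those in its proof occur in formulas for characteristic classes of positroid varieties \cite{FGSX}.

Section 2 constructs the joint eigenfunctions of the principal quantum minors and decides which of them are symmetric. This proves Theorem 1. Section 3 counts the path systems. Section 4 proves Theorem 3 and gives examples, and Section 5 describes what remains open.

\section{Eigenfunctions of the quantum minors}

\subsection{Minors and eigenvalues}

For $U=\{c_1<\dots<c_a\}$ and $V=\{d_1<\dots<d_a\}$ the quantum minor is
\[
\T^U_V(v)=\sum_{\sigma\in S_a}\mathrm{sgn}\,\sigma\ \T_{c_{\sigma(1)}d_1}(v)\,\T_{c_{\sigma(2)}d_2}(v+1)\cdots\T_{c_{\sigma(a)}d_a}(v+a-1).
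\]
The matrix of minors of $\T$ is the ordered product of the matrices of minors of its factors \cite[Ch.~1]{Molev}. For a single factor $u+e$ this matrix is
\begin{equation}\label{fusion}
(u+1)\cdots(u+a-1)\,\bigl(u+e^{[a]}\bigr),
\end{equation}
where $e^{[a]}$ is the matrix $e$ acting on $\Lambda^a\C^n$ as a derivation.

To check this at a minus site, take anticommuting variables $\psi_c$ and put $\omega=\sum\psi_cx_c$. The minors with columns $V$ are the coefficients of the ordered product $\prod_{r=1}^a\bigl((u+r-1)\psi_{d_r}-\omega p_{d_r}\bigr)$. Let $\psi_V=\psi_{d_1}\cdots\psi_{d_a}$, and let $\Omega_r$ be this word with $\psi_{d_r}$ replaced by $\omega p_{d_r}$. From $\omega^2=0$ and $[p_d,\omega]=\psi_d$ we get $\Omega_r\omega=-\psi_V\omega$. Hence
\[
\Bigl(u\psi_V-\sum_r\Omega_r\Bigr)\bigl((u+a)\psi_d-\omega p_d\bigr)=(u+a)\Bigl(u\psi_V\psi_d-\sum_r\Omega_r\psi_d-\psi_V\,\omega p_d\Bigr),
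\]
which is the induction step. The automorphism $x\mapsto-p$, $p\mapsto x$ gives the case of a plus site.

Put $P_0(v)=\prod_k(v+u_k)$. The minors of size $a$ are therefore $P_0(v+1)\cdots P_0(v+a-1)$ times the entries of
\[
\T^{[a]}(v)=\bigl(v+u_1+e^{1,[a]}\bigr)\cdots\bigl(v+u_N+e^{N,[a]}\bigr).
\]
Let $U_a=\{1,\dots,a\}$ and $V_a=\{1,\dots,a-1,a+1\}$. Denote by $A_a$, $B_a$, $C_a$ the entries of $\T^{[a]}$ at $(U_a,U_a)$, $(U_a,V_a)$, $(V_a,U_a)$. All the $A_a(v)$ commute with each other, $A_b$ commutes with $B_a$ and $C_a$ for $b\ne a$, and
\begin{equation}\label{AB}
\begin{aligned}
(w-v)[A_a(w),B_a(v)]&=B_a(w)A_a(v)-B_a(v)A_a(w),\\
(w-v)[A_a(w),C_a(v)]&=C_a(v)A_a(w)-C_a(w)A_a(v).
\end{aligned}
\end{equation}
For $A$ and $B$ this is \cite[Propositions 1.1, 1.2]{NT}. The statements for $C$ follow by the automorphism $\T_{ab}(v)\mapsto\T_{ba}(-v)$ of (\ref{RTT}).

Introduce the Euler operators $\y_{a,k}=u_k+e^k_{11}+\dots+e^k_{aa}$. They satisfy $\y_{a,k}\,x^{[y]}=y_{a,k}\,x^{[y]}$. On functions of weights $s$ we have $\y_{n,k}=\bar u_k$, so that $A_n(v)=\prod_k(v+\bar u_k)$. A symmetric correlator obeys $B_a\Phi=C_a\Phi=0$ and
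\begin{equation}\label{P}
A_a(v)\Phi=P_a(v)\Phi,\qquad P_a(v)=P_0(v)\prod_{r=0}^{a-1}\frac{E(v+r)}{P_0(v+r)},\qquad 1\le a\le n .
\end{equation}
If $\Phi\ne0$, every $P_a$ is thus a polynomial, and $P_n(v)=\prod_k(v+\bar u_k)$. Expanded at $v=\infty$, the last equation determines $E$ from $u$ and $s$.

\head{Lemma 1}{\sl If $u$ contains no string and $\Phi\neq0$, there is a subset $K$ such that
\[
P_a(v)=\prod_m\bigl(v+u_m+a\,[m\notin K]\bigr),\qquad 0\le a\le n .
\]}

\noindent{\it Proof.} Let $\mu_a(t)$ be the multiplicity of the factor $v+t$ in $P_a$. Put $h(t)=\sum_{r\ge0}(\mu_0-\mu_1)(t-r)$. By (\ref{P}),
\begin{equation}\label{mu}
\mu_a(t)=\mu_0(t)-h(t)+h(t-a)\ge0,\qquad 0\le a\le n .
\end{equation}
Call $t$ a gap if $\mu_0(t)=0$. Within a class modulo $\Z$, successive gaps are at most $n$ apart. By (\ref{mu}), $h$ is then non-increasing along the gaps of each class.

Far to the left $h$ vanishes. Its limits to the right, summed over all classes, give $\deg P_0-\deg P_1=0$. Hence $h$ vanishes on every gap.

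For any $t$, choose gaps $t+a$ and $t-b$ with $0\le a,b<n$. Then $h(t)=\mu_a(t+a)\ge0$ and $\mu_0(t)-h(t)=\mu_b(t)\ge0$. We may therefore choose $K$ so that exactly $h(t)$ of the $u_m$ with $m\notin K$ equal $t$. Now (\ref{mu}) is the assertion.\done

The cases $a=1$ and $a=n$ of the lemma give Theorem 1(b).

\subsection{Equivalent symmetry conditions}

\head{Lemma 2}{\sl Let $\Phi$ have weights $s$. It is a symmetric correlator if and only if it is annihilated by the traceless parts of $\T^{(1)}$ and $\T^{(2)}$. If $u_k\ne0$ and $\bar u_k\ne n-1$ for all $k$, this is also equivalent to the single relation $\T_{ab}(0)\Phi=\delta_{ab}E_0\Phi$ with some number $E_0$.}

\medskip\noindent{\it Proof.} The first statement is Drinfeld's observation that two levels generate the Yangian \cite{Dr}. Assume that $\T^{(1)},\dots,\T^{(r)}$ act on $\Phi$ by numbers times the unit matrix. We show the same for $\T^{(r+1)}$.

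Its traceless part kills $\Phi$. For $r\le1$ this is the hypothesis. For $r\ge2$, apply to $\Phi$ the following consequence of (\ref{RTT}):
\[
[\T^{(2)}_{ab},\T^{(r)}_{cd}]=\delta_{ad}\T^{(r+1)}_{cb}-\delta_{cb}\T^{(r+1)}_{ad}+\T^{(r)}_{cb}\T^{(1)}_{ad}-\T^{(1)}_{cb}\T^{(r)}_{ad}.
\]
The trace of $\T^{(r+1)}$ is a coefficient of the minor of size $n$, plus a polynomial in the entries of $\T^{(1)},\dots,\T^{(r)}$. It therefore acts on $\Phi$ by a number.

For the second statement, note that on functions of weights $s$
\[
\LL_k(n-1-\bar u_k)\,\LL_k(u_k)=u_k(n-1-\bar u_k).
\]
So $\T(0)$ has a left inverse, and a function of weights $s$ killed by all entries of $\T(0)$ is zero. Write $\T_{ab}(v)\Phi=\sum_rv^r\Phi^r_{ab}$. Relation (\ref{RTT}) with one argument equal to zero gives
\[
\T_{cb}(0)\Phi^r_{ad}-E_0\delta_{ad}\Phi^r_{cb}=\bigl(E_0\delta_{cd}-\T_{cd}(0)\bigr)\Phi^{r-1}_{ab}.
\]
Suppose that $\Phi^{r-1}$ is the unit matrix times a solution of the relation at $v=0$, as is the case for $r=1$. Then the right side vanishes. So $\T(0)$ kills the entries of the traceless part of $\Phi^r$, and these entries are zero. The same equation then shows that $\Phi^r$ is again the unit matrix times a solution. By induction the traceless part of $\T(v)$ kills $\Phi$, and the first statement applies.\done

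\subsection{Series solutions}\label{sec:series}

An entry of $\T^{[a]}$ is a sum over sequences $W_0,\dots,W_N$ of $a$-element sets with prescribed ends. Put $t_{W,k}=\prod_{c\in W}t_{c,k}$. The entry $(W,W')$ of the $k$-th factor is $t_{W',k}/t_{W,k}$ times a polynomial of degree at most one in $v$ and the Euler operators. A sequence thus contributes the monomial
\begin{equation}\label{mon}
\frac{t_{W_N,N}\;t_{U_a,1}}{t_{U_a,N}\;t_{W_0,1}}\ \prod_{k=1}^{N-1}\prod_{b=1}^{n-1}q_{b,k}^{\,d_b(W_k)},\qquad d_b(W)=|U_a\cap U_b|-|W\cap U_b|\ge0,
\end{equation}
times a polynomial of degree at most $N$ in $v$ and the Euler operators. All $d_b(W)$ vanish only for $W=U_a$. All $d_b(W)$ with $b\ne a$ vanish only for $W=U_a$ and $W=V_a$. In particular,
\begin{equation}\label{tri}
A_a(v)=\prod_k(v+\y_{a,k})+O(q).
\end{equation}

Fix the weights, and consider the equations $A_a\Phi=P_a\Phi$, $1\le a<n$, with given monic polynomials $P_a$ of degree $N$. Let $\OO$ be the ring of rational functions of $q$ that are regular at $0$. The coefficient of $v^{N-r}$ in $A_a-P_a$ has degree $r$ in the operators $\y_{b,k}$, $1\le b<n$. At $q=0$ its principal symbol is the $r$-th elementary symmetric function of $\y_{a,1},\dots,\y_{a,N}$.

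Modulo these symmetric functions, $\C[\y]$ is spanned by $(N!)^{n-1}$ monomials $\y^\mu$. Apply Nakayama's lemma to the symbols in each degree, and then use induction on the degree. It follows that modulo the equations every element of $\OO\langle\y\rangle$ is an $\OO$-linear combination of the $\y^\mu$. The coefficients are polynomial in $u$, $s$ and the coefficients of the $P_a$, since the principal symbols do not involve these parameters.

Consequently the vector $\vec\Phi=(\y^\mu\Phi)_\mu$ satisfies
\begin{equation}\label{Pf}
\y_{a,k}\vec\Phi=M_{a,k}(q)\,\vec\Phi ,
\end{equation}
with matrices $M_{a,k}$ regular at $q=0$. Together with the weights, this determines $\Phi$ from the value of $\vec\Phi$ at one point. So there are at most $(N!)^{n-1}$ independent solutions, which is the upper bound in Theorem 1(c).

Now let $y$ be an array in which each of the rows $1,\dots,n-1$ has entries distinct modulo $\Z$. Multiplication by $t_{a+1,k}/t_{a,k}$ lowers $y_{a,k}$ by one and changes no other entry. By (\ref{tri}) the commuting operators $A_a(v)$ are triangular on $x^{[y]}\C[[q]]$. The joint diagonal value $\bigl(\prod_k(v+y_{a,k})\bigr)_a$ occurs only at the monomial $x^{[y]}$. Truncating at each degree in $q$, we obtain a unique formal joint eigenfunction with these eigenvalues of the form
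\[
\Psi_y=x^{[y]}\bigl(1+O(q)\bigr).
\]

This series converges. Indeed, it satisfies (\ref{Pf}), and $\sum_{a<n,\,k} k\,\y_{a,k}$ measures the total degree in $q$ up to a constant $c$. With $M=\sum k\,M_{a,k}$, the homogeneous components obey
\[
(d+c-M_0)\vec\Psi_d=\sum_{r\ge1}M_r\vec\Psi_{d-r}.
\]
Their norms on a small polydisc therefore grow at most geometrically in $d$.

\subsection{Action of the off-diagonal minors}

Let $\epsilon$ be the table with $1$ at the place $(a,k)$ and zeros elsewhere. In this subsection $y_l$ stands for $y_{a,l}$.

\head{Lemma 3}{\sl For $1\le a<n$ one has $B_a(-y_k)\Psi_y=\beta_{a,k}\Psi_{y-\epsilon}$ and $C_a(-y_k)\Psi_y=\gamma_{a,k}\Psi_{y+\epsilon}$, where
\begin{align}
\beta_{a,k}&=\beta^\circ\prod_{l<k}(y_l-y_k)\prod_{l>k}\frac{(y_{a-1,l}+1-y_k)(y_{a+1,l}-y_k)}{y_l-y_k+1},\label{beta}\\
\gamma_{a,k}&=\gamma^\circ\prod_{l>k}(y_l-y_k)\prod_{l<k}\frac{(y_{a-1,l}-y_k)(y_{a+1,l}-1-y_k)}{y_l-y_k-1},\label{gamma}
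\end{align}
and
\[
(\beta^\circ,\gamma^\circ)=\begin{cases}(y_k-y_{a-1,k}-1,\ \ y_{a+1,k}-y_k-1),&k\in I,\\ (y_{a+1,k}-y_k,\ \ y_k-y_{a-1,k}),&k\in J.\end{cases}
\]}

\noindent{\it Proof.} Since $A_a(-y_k)\Psi_y=0$, relations (\ref{AB}) show that $B_a(-y_k)\Psi_y$ is a joint eigenfunction with the eigenvalues belonging to $y-\epsilon$. By (\ref{mon}) it lies in $x^{[y]}(t_{a+1,N}/t_{a,N})\,\C[[q]]$. By (\ref{tri}) and the assumption on the rows, the only possible lowest monomial of such an eigenfunction is $x^{[y-\epsilon]}$. So it is a multiple of $\Psi_{y-\epsilon}$, and we need the coefficient of
\[
x^{[y-\epsilon]}=x^{[y]}\,\frac{t_{a+1,N}}{t_{a,N}}\;q_{a,k}\cdots q_{a,N-1}.
\]

For this purpose all $q$'s other than $q_{a,k},\dots,q_{a,N-1}$ may be set to zero. By (\ref{mon}) the sites $l<k$ then give just the factor $\prod_{l<k}(v+y_l)$, which we put aside. At the other sites only the block with indices $U_a,V_a$ survives. It is the $g\ell_2$ Lax matrix in the coordinates $a,a+1$, with spectral parameter $v+y_{a-1,l}$.

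Let $A',B',C',D'$ be the entries of the product of these blocks over $l>k$. By (\ref{fusion}) its quantum determinant is
\begin{equation}\label{qdet}
\begin{split}
D'(v)A'(v+1)-B'(v)C'(v+1)&=D'(v+1)A'(v)-C'(v+1)B'(v)\\
&=\Delta(v),\qquad \Delta(v)=\prod_l(v+y_{a-1,l}+1)(v+y_{a+1,l}).
\end{split}
\end{equation}
Put $P'(v)=\prod_{l>k}(v+y_l)$, and expand $\Psi_y=\phi_0\Psi'+\phi_1\Psi''+\dots$. Here $\phi_d$ is the monomial in the sites $\le k$ with $y_k$ lowered by $d$, while $\Psi'$ and $\Psi''$ depend on the sites $>k$. We have $e^k_{a,a+1}\phi_0=\beta^\circ\phi_1$. The first two orders of the equation for $A_a$ read
\[
A'(v)\Psi'=P'(v)\Psi',\qquad (v+y_k-1)A'(v)\Psi''+\beta^\circ C'(v)\Psi'=(v+y_k)P'(v)\Psi'' .
\]
Setting $v=1-y_k$ gives $\Psi''=\beta^\circ C'(1-y_k)\Psi'/P'(1-y_k)$. The coefficient of $\phi_1$ in $B_a(-y_k)\Psi_y$ is therefore
\[
-B'(-y_k)\Psi''+\beta^\circ D'(-y_k)\Psi'=\beta^\circ\,\frac{\Delta(-y_k)}{P'(1-y_k)}\,\Psi',
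\]
by the first form of (\ref{qdet}). This proves (\ref{beta}).

For $C_a$ keep $q_{a,1},\dots,q_{a,k-1}$ instead. The sites $l>k$ give $\prod_{l>k}(v+y_l)$, and the primes and $\Delta$ now refer to the sites $l<k$. Let $\phi_1$ have $y_k$ raised by one, so that $e^k_{a+1,a}\phi_0=\gamma^\circ\phi_1$. The equation for $A_a$ gives
\[
(v+y_k+1)A'(v)\Psi''+\gamma^\circ B'(v)\Psi'=(v+y_k)P'(v)\Psi'',
\]
whence $\Psi''=-\gamma^\circ B'(-y_k-1)\Psi'/P'(-y_k-1)$. By the second form of (\ref{qdet}), the coefficient of $\phi_1$ in $C_a(-y_k)\Psi_y$ is
\[
C'(-y_k)\Psi''+\gamma^\circ D'(-y_k)\Psi'=\gamma^\circ\,\frac{\Delta(-y_k-1)}{P'(-y_k-1)}\,\Psi' .
\]
This proves (\ref{gamma}).\done

\subsection{Path systems}

We now prove Theorem 1(a). Let $u$ be non-resonant. It contains no string, so by Lemma 1 we may assume that (\ref{type}) holds for some $(K,\pi)$. Consider the arrays
\[
y_{a,\pi_a(m)}=u_m+a[m\notin K]
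\]
with $\pi_0=\mathrm{id}$, $\pi_n=\pi$ and arbitrary permutations $\pi_1,\dots,\pi_{n-1}$.

The corresponding $(N!)^{n-1}$ series $\Psi_y$ have different characters under continuation around the hyperplanes $x_{a,k}=0$. They are therefore independent, and form a basis of the solutions of $A_a\Phi=P_a\Phi$ with these weights. The subspace $\Y(u,s)$ is stable under the same continuations. Hence it is spanned by those $\Psi_y$ that it contains.

We claim that $\Psi_y$ is symmetric exactly when all $\beta_{a,k}$ and $\gamma_{a,k}$ vanish. Necessity is clear. Conversely, $B_a(v)\Psi_y$ and $C_a(v)\Psi_y$ have degree less than $N$ in $v$. If they vanish at the $N$ points $-y_{a,k}$, they vanish identically. Their coefficients at $v^{N-1}$ are $\T^{(1)}_{a,a+1}\Psi_y$ and $\T^{(1)}_{a+1,a}\Psi_y$, so $\Psi_y$ is $s\ell_n$ invariant. Taking commutators of $s\ell_n$ with the relation $\T_{11}(v)\Psi_y=E(v)\Psi_y$ gives all of (\ref{eigen}).

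Let $k=\pi_a(m)$ and $k^\pm=\pi_{a\pm1}(m)$. In (\ref{beta}) and (\ref{gamma}) a factor can vanish only if both its entries belong to the path $m$. We read off the conditions:
\[
\begin{array}{c|c|c}
 &\beta_{a,k}=0&\gamma_{a,k}=0\\ \hline
m\in K& k^+>k\ \text{ or }\ k^+=k\in J& k^-<k\ \text{ or }\ k^-=k\in J\\
m\notin K& k^->k\ \text{ or }\ k^-=k\in I& k^+<k\ \text{ or }\ k^+=k\in I
\end{array}
\]
As $a$ runs from $1$ to $n-1$, these are exactly the rules for the $n$ steps of a path system. This proves Theorem 1(a).

For the lower bound in (c), fix $(K,\pi)$ and let $s$ and $E$ depend on $u$ by (\ref{type}). By Subsection \ref{sec:series}, the quotient of $\C(x)[u]\langle p\rangle$ by the left ideal of the equations (\ref{eigen}) is a finitely generated $\C(x)[u]$-module. The dimension of its fibre at $u$ is the holonomic rank of (\ref{eigen}), which equals $\dim\Y(u,s)$ \cite[Section 1.4]{SST}. Fibre dimension is upper semicontinuous, and the non-resonant $u$ are Zariski dense. This completes the proof of Theorem 1.

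\head{Remark}For two sites there are two path systems with $|K|=1$. In one of them both paths rest, and it gives the constant. In the other the paths are exchanged. For the signature $+-$ this happens at the first step and gives $(\x_1\cdot\x_2)^{u_2-u_1}$. For $-+$ it happens at the last step and gives $(\x_1\cdot\x_2)^{u_1-u_2-n}$. These are the two-point correlators of \cite{CK}.

\section{The number of correlators}

We prove Theorem 2 by a Yang--Baxter symmetrization argument of the kind usual for vertex models.

For $r$-element sets $K,K'$, let $\mathrm t_{KK'}(z)$ be a weighted count of the permutations that take $K$ to $K'$, move no element of $K$ to the left, and move no other element to the right. A fixed point $k$ has weight $z_k$ if $k\in K$, and weight $1-z_k$ otherwise. At $z_k=[k\in J]$ the number of path systems is $\mathbf 1^T\mathrm t^{\,n}\mathbf 1$, where $\mathbf 1$ is the column of ones.

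In one step, every bond of the chain is crossed by equally many paths in the two directions. Let $h$ be this number for the bond to the left of the site $k$. The choices at the site are counted as follows.
\[
\begin{array}{c|cccc}
\text{site}&k\in K\cap K'&k\in K\setminus K'&k\in K'\setminus K&k\notin K\cup K'\\ \hline
\text{weight}&h+z_k&h+1&h&h+1-z_k\\
\text{next bond}&h&h+1&h-1&h
\end{array}
\]
Let $\mathsf h,\mathsf a,\mathsf b$ be the matrices with nonzero entries $\mathsf h_{hh}=h$, $\mathsf a_{h,h+1}=h+1$, $\mathsf b_{h,h-1}=h$. Up to the sign $(-1)^{N-r}$, the matrix $\mathrm t$ is the element $\langle0|\cdots|0\rangle$ of the ordered product, over the sites, of
\[
\begin{pmatrix}z_k+\mathsf h&\mathsf a\\-\mathsf b&z_k-1-\mathsf h\end{pmatrix}.
\]
Since $[\mathsf h,\mathsf a]=-\mathsf a$, $[\mathsf h,\mathsf b]=\mathsf b$ and $[\mathsf a,\mathsf b]=2\mathsf h+1$, this matrix satisfies (\ref{RTT}) for $g\ell_2$. With $\mathrm P_k$ the transposition of the sites $k$ and $k+1$, we obtain
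\begin{equation}\label{YB}
\bigl(1+(z_k-z_{k+1})\mathrm P_k\bigr)\,\mathrm t(\dots z_k,z_{k+1}\dots)=\mathrm t(\dots z_{k+1},z_k\dots)\,\bigl(1+(z_k-z_{k+1})\mathrm P_k\bigr).
\end{equation}
Because $\mathrm P_k\mathbf 1=\mathbf 1$, the polynomial $\mathbf 1^T\mathrm t^{\,n}\mathbf 1$ is symmetric in $z$ for every $n$.

A step other than the identity increases $\sum_{k\in K}k$. So $\mathrm t$ is triangular, with the distinct eigenvalues $\Lambda_K=\prod_{k\in K}z_k\prod_{l\notin K}(1-z_l)$. Thus
\[
\mathbf 1^T\mathrm t^{\,n}\mathbf 1=\sum_Kc_K\Lambda_K^n,
\]
where the $c_K$ do not depend on $n$ and are permuted along with the $z_k$. It suffices to find $c_K$ for $K_0=\{1,\dots,r\}$.

The basis vector $\mathbf e_{K_0}$ is a right eigenvector. For $K_1=\{N-r+1,\dots,N\}$, the row $\mathbf e_{K_1}^T$ is a left eigenvector. Let $M$ be the product of the $r(N-r)$ factors from (\ref{YB}) that carry $z_1,\dots,z_r$ past the other parameters. Then $\ell=\mathbf e_{K_1}^TM$ is a left eigenvector of $\mathrm t(z)$ with eigenvalue $\Lambda_{K_0}$, and
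\[
\ell\,\mathbf 1=\prod_{k\le r<l}(1+z_k-z_l),\qquad \ell\,\mathbf e_{K_0}=\prod_{k\le r<l}(z_k-z_l).
\]
The second formula holds because all the transpositions are needed to take $K_0$ to $K_1$. Now $c_{K_0}=\ell\,\mathbf 1/\ell\,\mathbf e_{K_0}$, which proves (\ref{Z}).

Let $r=|J|$, and let $z$ approach the point $z_k=[k\in J]$ along a generic line. The term $K=J$ tends to $2^{|I||J|}$. A term with $|K\cap I|=d\ge1$ vanishes to the order
\[
2nd+d^2-d(|I|-d)-d(|J|-d)=d\,(2n+3d-N).
\]
This is positive for $N\le2n+2$, and Theorem 2 follows.

\section{Correlators at arbitrary spectral parameters}

Throughout this section $i,i'\in I$ and $j,j'\in J$. In the first three subsections $n>\min(|I|,|J|)$, so the $X_{ij}$ are independent variables.

\subsection{Equations in the inner products}

Put $\hat e^i=e^i-1$, $\hat u_i=u_i+1$, $\hat e^j=e^j$ and $\hat u_j=u_j$. If $\Phi$ is $s\ell_n$ invariant, then up to a multiple of the unit matrix
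\begin{equation}\label{T2}
\T^{(2)}\Phi\equiv\Bigl(\sum_{k<l}\hat e^k\hat e^l-\sum_k\hat u_k\hat e^k\Bigr)\Phi .
\end{equation}
Let $\Phi=F(X)$, $\partial_{ij}=\partial/\partial X_{ij}$ and $\theta_{ij}=X_{ij}\partial_{ij}$. Then
\[
\hat e^i_{ac}\Phi=\sum_jx_{a,j}x_{c,i}\partial_{ij}F,\qquad \hat e^j_{ac}\Phi=-\sum_ix_{a,j}x_{c,i}\partial_{ij}F .
\]
With the abbreviation $Q=x_{a,j}x_{c,i}X_{i'j'}\partial_{i'j}\partial_{ij'}F$, the chain rule gives, for two distinct sites,
\begin{align*}
(\hat e^{i'}\hat e^{i})_{ac}\Phi&=\sum_{j,j'}Q,&(\hat e^{i'}\hat e^{j'})_{ac}\Phi&=-\sum_{i,j}Q-\delta_{ac}\theta_{i'j'}F,\\
(\hat e^{j}\hat e^{j'})_{ac}\Phi&=\sum_{i,i'}Q,&(\hat e^{j}\hat e^{i})_{ac}\Phi&=-\sum_{i',j'}Q-n\,x_{a,j}x_{c,i}\partial_{ij}F .
\end{align*}
Hence $\T^{(2)}_{ac}\Phi\equiv\sum_{i,j}x_{a,j}x_{c,i}\,\mathcal D_{ij}F$, where
\begin{gather*}
\mathcal D_{ij}=\sum_{i',j'}\eta\,X_{i'j'}\partial_{i'j}\partial_{ij'}+\bigl(u_j-u_i-1-n[j<i]\bigr)\partial_{ij},\\
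\eta=[i'<i]+[j<j']-[i'<j']-[j<i].
\end{gather*}

The matrix $\sum x_{a,j}x_{c,i}\mathcal D_{ij}F$ has rank less than $n$, so it is a multiple of the unit matrix only if it vanishes. Suppose that $|J|<n$; the other case is symmetric. The $\x_j$ are independent, so vanishing means $\sum_i\x_i\,\mathcal D_{ij}F=0$ for each $j$. Adding to one $\x_i$ a vector orthogonal to all $\x_j$ does not change $X$. It follows that every $\mathcal D_{ij}F$ vanishes. By Lemma 2, the space $\Y_X(u,s)$ consists exactly of the functions of weights $s$ that are killed by all $\mathcal D_{ij}$.

In the operator $G_{ij}=-X_{ij}\mathcal D_{ij}$, the terms with $i'=i$ or $j'=j$ and the first-order term add up to the polynomial (\ref{g}). Thus
\begin{equation}\label{G}
G_{ij}=g_{ij}(\theta)-\sum_{i'\ne i,\ j'\ne j}\eta\;\frac{X_{ij}X_{i'j'}}{X_{i'j}X_{ij'}}\;\theta_{i'j}\theta_{ij'} .
\end{equation}

For four distinct sites, $\eta+2$ is the number of ascents in the closed sequence $i',i,j,j',i'$. So $\eta\ne0$ only if $i',i,j,j'$ lie in this cyclic order or in the opposite one. Place the sites at the vertices of a regular polygon, and give $X_{ij}$ the degree $-\mathrm{dist}(i,j)$. Every cross ratio occurring in (\ref{G}) has two opposite sides of a convex quadrilateral in its numerator and the two diagonals in its denominator. It therefore has positive degree.

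In the algebra generated by these cross ratios, the non-constant monomials thus span a maximal ideal. From now on $\OO$ denotes the localization at this ideal, and $\mm$ is its maximal ideal. The derivations $\theta_{ij}$ preserve both $\OO$ and $\mm$.

\subsection{The module of all solutions}

For the moment replace $n$ in (\ref{G}) by a variable $\nu$, and treat the $u_k$ as variables too. Let $\MM$ be the quotient of $\OO[u,\nu]\langle\theta\rangle$ by the left ideal generated by the $G_{ij}$. The weight operators $\mathsf s_i=\sum_j\theta_{ij}$ and $\mathsf s_j=\sum_i\theta_{ij}$ commute with all cross ratios, so they are central. Put $\bar{\mathsf u}_i=u_i+\mathsf s_i+\nu$ and $\bar{\mathsf u}_j=u_j-\mathsf s_j$.

\head{Lemma 4}{\sl The module $\MM$ is free over $\OO[u,\nu]$, with the $2^{|I||J|}$ square-free monomials $\theta^\mu$ as a basis. For each $k$ it is annihilated by
\[
H_k=\prod_l(\bar{\mathsf u}_k-u_l)(\bar{\mathsf u}_k-u_l-\nu).
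\]}

\noindent{\it Proof.} Order the $\theta_{ij}$ so that longer intervals $(i,j)$ come first. The lexicographically leading monomial of the quadratic part of $g_{ij}$ is then $\theta_{ij}^2$. The argument with Nakayama's lemma from Subsection \ref{sec:series} shows that the square-free monomials generate $\MM$. In particular, a solution of the equations $G_{ij}F=0$ is determined by the values of the $\theta^\mu F$ at a generic point.

Let $\nu>N$ be an integer and let $u$ be non-resonant. Theorems 1(a) and 2, applied in dimension $\nu$, provide $2^{|I||J|}$ independent $g\ell_\nu$ invariant correlators. A generic $GL_\nu$ orbit has dimension $\nu^2-(\nu-|I|)(\nu-|J|)$, which is the dimension of a generic fibre of the map $X$. So these correlators are functions $F_\Gamma(X)$. They solve $G_{ij}F=0$, and hence $\det(\theta^\mu F_\Gamma)\not\equiv0$.

Consequently, if an operator $\sum c_\mu\theta^\mu$ with $c_\mu\in\OO[u,\nu]$ kills all the $F_\Gamma$, its coefficients vanish at this $(u,\nu)$. The points $(u,\nu)$ considered are Zariski dense. Applied to a relation in $\MM$, this proves freeness.

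Finally, $H_k\theta^\mu$ kills all the $F_\Gamma$ by (\ref{type}). The same argument shows that its class in $\MM$ is zero.\done

Now put $\nu=n$ again. Then $\MM$ is a free $\OO[u]$-module with a commuting action of $S=\C[u,\mathsf s]$, and
\[
\MM/\mm\MM=\BB:=\C[u,\theta]/(g_{ij}).
\]
The two sides of (\ref{dim}) are the dimensions of the fibres of $\C(X)\otimes_\OO\MM$ and of $\BB$ at a point $(u,s)$. We shall prove that they agree by showing that $\MM$ is, to all orders in $\mm$, a trivial deformation of $\BB$.

\subsection{Rigidity}

We use one external result. Let $R=\C[w_1,\dots,w_N]$, and let $R^r$ be the subring symmetric in $w_r,w_{r+1}$. A Bott--Samelson bimodule is a tensor product over $R$ of bimodules $R\otimes_{R^r}R$. Rasmussen's theorem states that {\sl the Hochschild homology of every such bimodule is a free $R$-module} (\cite[Proposition 4.6]{Ras}; see \cite[Section 6]{WW} for this formulation).

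Let $B_1$ and $B_2$ be Bott--Samelson bimodules. Tensoring on the right with $R\otimes_{R^r}R$ is an exact self-adjoint functor. Therefore, as left $R$-modules,
\[
\mathrm{Ext}^1_{R\otimes R}(B_1,B_2)\cong\mathrm{Ext}^1_{R\otimes R}(R,B_3)
\]
for a third such bimodule $B_3$. By self-duality of the Koszul complex, the right side is $HH_{N-1}(B_3)$. So $\mathrm{Ext}^1_{R\otimes R}(B_1,B_2)$ is free over $R$.

\head{Lemma 5}{\sl The module $\mathrm{Ext}^1_S(\BB,\BB)$ has no $\C[u]$-torsion.}

\medskip\noindent{\it Proof.} Extend the signature periodically to $\Z$, and put $u_{k+N}=u_k-n$. Index the variables $\theta_{ij}$ periodically by the pairs with $i<j<i+N$. Then $g_{ij}=\theta_{ij}(\theta_{ij}+\alpha-\alpha')$, where
\[
\alpha=u_i+\sum_{i<j'<j}\theta_{ij'},\qquad \alpha'=u_j-\sum_{i<i'<j}\theta_{i'j}.
\]

Start a wire with label $u_k$ at each position $k\in\Z$. Go through the pairs $(i,j)$ in the order of increasing $j-i$, treating translates by $N$ simultaneously. At the pair $(i,j)$, interchange the wires $i$ and $j$, add $\theta_{ij}$ to the label of the first, and subtract it from the label of the second.

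At that moment the two wires are neighbours. Indeed, each wire that started between them has already crossed one of them, no wire starting to the left of $i$ ever crosses $i$, and no wire starting to the right of $j$ ever crosses $j$. Just before the crossing their labels are $\alpha$ and $\alpha'$. The relation $g_{ij}=0$ says that the crossing preserves the product of the two labels, as well as their sum. The final labels are $u_i+\mathsf s_i$ and $u_j-\mathsf s_j$.

Complete $\BB$ at a point $(u^0,\theta^0)$ of its spectrum, lying over $(u^0,s^0)$. At this point the labels have numerical values, and each crossing preserves or exchanges the two values. Since $n\neq0$, each value is carried by finitely many wires.

Choose one representative $c$ from each class modulo $n\Z$ that occurs among the $u_k^0$, and order these representatives. At each stage, list the differences $(\text{label}-c)$ for the labels of value $c$, first by $c$ and then by position. This list has $N$ entries. There are two kinds of crossing.
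\begin{itemize}
\item If $\alpha$ and $\alpha'$ have different values, the equation $g_{ij}=0$ has simple roots. In the completion it reduces to $\theta_{ij}=0$ or to $\theta_{ij}=\alpha'-\alpha$. In either case the list is unchanged.
\item If they have the same value, they correspond to neighbouring entries $r,r+1$ of the list. The crossing replaces these by two new variables with the same sum and product. This is tensoring with $R\otimes_{R^r}R$.
\end{itemize}

So the completion of $\BB$ at $(u^0,\theta^0)$ is a completed Bott--Samelson bimodule, on which the initial list acts from the left and the final list from the right. These two lists are coordinates on the completion of $S$. They depend on $(u^0,s^0)$ but not on $\theta^0$.

The completion of the $S$-module $\BB$ at $(u^0,s^0)$ is therefore a finite direct sum of completed Bott--Samelson bimodules over the same ring $R\otimes R$. Since $\mathrm{Ext}$ commutes with completion, every completion of $\mathrm{Ext}^1_S(\BB,\BB)$ is torsion free over $\C[u]$. The lemma follows.\done

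\noindent{\it Proof of Theorem 3.} We construct, by induction on $d$, $S$-linear maps $\BB\to\MM/\mm^d\MM$ that lift the identity of $\BB$. Since $\MM$ is free over $\OO$, there is an exact sequence
\[
0\to(\mm^d/\mm^{d+1})\otimes_\C\BB\to\MM/\mm^{d+1}\MM\to\MM/\mm^d\MM\to0 .
\]
Pull it back along the map already constructed. The result is an extension of $\BB$ by a finite sum of copies of $\BB$, and it is annihilated by all the $H_k$.

Over $\C(u)$ each $H_k$ has simple roots as a polynomial in $\mathsf s_k$. So the extension becomes a semisimple module over $\C(u)[\mathsf s]$, and it splits there. Its class is therefore $\C[u]$-torsion, and by Lemma 5 it is zero. This gives the next map.

The induced map $(\OO/\mm^d)\otimes_\C\BB\to\MM/\mm^d\MM$ is a surjection between free $(\OO/\mm^d)[u]$-modules of the same finite rank. Hence it is an isomorphism, and it is $S$-linear.

Now fix numerical $u$ and $s$. Let $\mathcal N$ be the fibre of $\MM$ at this point, and let $D$ be the right side of (\ref{dim}). Then $\mathcal N/\mm^d\mathcal N$ is free of rank $D$ over $\OO/\mm^d$ for every $d$. By Nakayama's lemma and Krull's intersection theorem, $\mathcal N\cong\OO^D$. The holonomic rank of the system $G_{ij}F=0$, $\mathsf s_kF=s_kF$ is $\dim\C(X)\otimes_\OO\mathcal N=D$. This proves (\ref{dim}).

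Every common zero of the $g_{ij}$ is some $\lambda^{\mathcal G}$, which gives the existence criterion. If the $u_k$ are distinct modulo $n\Z$, the two labels at each crossing have different values. The zeros $\lambda^{\mathcal G}$ are then simple and pairwise distinct, and the last assertion follows.\done

\subsection{Four site configurations}

For the signature $+-+-$ no cross ratio occurs in (\ref{G}). The sixteen graphs give the monomial solutions $\prod X_{ij}^{\lambda^{\mathcal G}_{ij}}$. The complete graph gives
\[
X_{12}^{u_2-u_1}\,X_{34}^{u_4-u_3}\,X_{14}^{u_3-u_2}\,X_{32}^{u_1-u_4-n},
\]
which is the correlator found in \cite{CK}.

For $++--$ the cross ratio is $\chi=X_{14}X_{23}/(X_{13}X_{24})$. The complete graph and the graph with the two edges $13$, $24$ have the same weights. They account for the two solutions of the hypergeometric equation behind the series of \cite{CK}. At the resonant point $u=s=0$ the algebra in (\ref{dim}) is $\C[\theta_{23}]/(\theta_{23}^2)$, and the solutions are $1$ and $\log\chi$.

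\subsection{Determinant solutions}\label{sec:det}

Take $n$ sites of the same sign, and let $\Phi=\det(\x_1,\dots,\x_n)^\lambda$. This function is $s\ell_n$ invariant and is killed by $(\x_k\cdot\mathbf p_l)$ for $k\ne l$. Hence, for $k<l$,
\[
\hat e^k\hat e^l\Phi=-\hat e^l\Phi\quad\text{for plus sites},\qquad \hat e^k\hat e^l\Phi=\hat e^k\Phi\quad\text{for minus sites}.
\]
In both cases (\ref{T2}) reduces to $-\sum_k(u_k+k)\hat e^k\Phi$, up to a multiple of the unit matrix. If $u_k+k$ does not depend on $k$, Lemma 2 shows that $\Phi$ is a symmetric correlator for every $\lambda\in\C$.

Placing a block of plus sites next to a block of minus sites, we obtain the $g\ell_n$ invariant symmetric correlator $(\det X)^\lambda$ with $|I|=|J|=n$. For this fixed $u$ a continuum of weights occurs, whereas (\ref{type}) and (\ref{dim}) allow only finitely many. So Theorem 1(b) fails in the presence of strings, and Theorem 3 fails at $n=\min(|I|,|J|)$.

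\section{Discussion}

For non-resonant spectral parameters the holomorphic solutions of the monodromy eigenvalue relation are now known in every dimension and for every signature. A permutation fixes the weights. The path systems that end in it decide whether a correlator with these weights exists, and how many there are. For $n=4$, for instance, there are exactly $2^{|I||J|}$ independent $g\ell_4$ invariant correlators up to ten points, and (\ref{Z}) gives their number for longer chains.

When $n>\min(|I|,|J|)$, the correlators that depend on the inner products are counted at every value of the parameters, including the homogeneous chain. The graphs used in \cite{CK} to picture correlators become labels for their leading exponents. At resonances these exponents merge, and (\ref{dim}) gives the exact number of solutions of definite weights.

One case is left open: the exact dimension at resonant $u$, when $n\le\min(|I|,|J|)$ or when the correlator is not a function of the inner products. There we have only the bounds and the permutation condition of Theorem 1. The determinant solutions show that a full answer must involve more than permutations and path systems. Distributional solutions and the supersymmetric case have not been considered.

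\begin{thebibliography}{99}

\bibitem{CK} D.~Chicherin and R.~Kirschner, ``Yangian symmetric correlators,'' arXiv:1306.0711.

\bibitem{CDK} D.~Chicherin, S.~Derkachov and R.~Kirschner, ``Yang-Baxter operators and scattering amplitudes in $\mathcal N=4$ super-Yang-Mills theory,'' arXiv:1309.5748.

\bibitem{KLS} N.~Kanning, T.~\L ukowski and M.~Staudacher, ``A shortcut to general tree-level scattering amplitudes in $\mathcal N=4$ SYM via integrability,'' arXiv:1403.3382.

\bibitem{BLR} J.~Broedel, M.~de Leeuw and M.~Rosso, ``A dictionary between R-operators, on-shell graphs and Yangian algebras,'' arXiv:1403.3670.

\bibitem{FK} J.~Fuksa and R.~Kirschner, ``Correlators with $s\ell_2$ Yangian symmetry,'' arXiv:1608.04912.

\bibitem{FKKS} R.~Frassek, N.~Kanning, Y.~Ko and M.~Staudacher, ``Bethe ansatz for Yangian invariants: towards super Yang-Mills scattering amplitudes,'' arXiv:1312.1693.

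\bibitem{Kan} N.~Kanning, ``On the integrable structure of super Yang-Mills scattering amplitudes,'' arXiv:1811.06324.

\bibitem{DF} J.~M.~Drummond and L.~Ferro, ``The Yangian origin of the Grassmannian integral,'' arXiv:1002.4622.

\bibitem{KS} G.~P.~Korchemsky and E.~Sokatchev, ``Superconformal invariants for scattering amplitudes in $\mathcal N=4$ SYM theory,'' arXiv:1002.4625.

\bibitem{GM} A.~Grigorev and E.~Mukhin, ``On representations of quantum affine $\mathfrak{sl}_2$,'' arXiv:2505.11605.

\bibitem{LMM} F.~Loebbert, D.~M\"uller and H.~M\"unkler, ``Yangian bootstrap for conformal Feynman integrals,'' arXiv:1912.05561.

\bibitem{LM} F.~Levkovich-Maslyuk and V.~Mishnyakov, ``Yangian symmetry, GKZ equations and integrable Feynman graphs in conformal variables,'' arXiv:2412.19296.

\bibitem{NT} M.~Nazarov and V.~Tarasov, ``Yangians and Gelfand-Zetlin bases,'' arXiv:hep-th/9302102.

\bibitem{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev and S.~Oblezin, ``On a class of representations of quantum groups,'' arXiv:math/0501473.

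\bibitem{SST} M.~Saito, B.~Sturmfels and N.~Takayama, {\it Gr\"obner Deformations of Hypergeometric Differential Equations}, Springer, 2000.

\bibitem{Ras} J.~Rasmussen, ``Some differentials on Khovanov--Rozansky homology,'' Geom.\ Topol.\ {\bf 19} (2015) 3031.

\bibitem{WW} B.~Webster and G.~Williamson, ``A geometric model for Hochschild homology of Soergel bimodules,'' Geom.\ Topol.\ {\bf 12} (2008) 1243, arXiv:0707.2003.

\bibitem{FGSX} N.~J.~Y.~Fan, P.~L.~Guo, C.~Su and R.~Xiong, ``Chern classes of open projected Richardson varieties and of affine Schubert cells,'' arXiv:2501.16172.

\bibitem{Molev} A.~Molev, {\it Yangians and Classical Lie Algebras}, American Mathematical Society, 2007.

\bibitem{Dr} V.~G.~Drinfeld, ``Hopf algebras and the quantum Yang-Baxter equation,'' Sov.\ Math.\ Dokl.\ {\bf 32} (1985) 254.

\end{thebibliography}
\end{document}
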